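\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\rr_d}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lower Bounds by Counting Sign Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'ia-Marco and Koiran used Birkhoff interpolation to show that certain
real polynomials of degree $d$ cannot be written as linear combinations of
fewer than $\Omega(d)$ powers of degree 1 polynomials. We give a short,
self-contained proof that uses no interpolation. It counts the sign changes
in the coefficients of one polynomial. The count yields a single inequality,
which is sharp and implies their linear independence theorem and all their
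lower bounds, with slightly better constants.
\end{abstract}

\section{Introduction}

This paper is about the number $l$ of terms needed to write a polynomial
$f \in \rr[X]$ as
\begin{equation} \label{model}
f(x)=\sum_{i=1}^l \beta_i (x+y_i)^{e_i},
\end{equation}
with real coefficients $\beta_i$, real \emph{shifts} $y_i$ and integer
exponents $e_i \geq 0$. Garc\'ia-Marco and Koiran~\cite{GK} proved lower
bounds linear in the degree for two explicit families. These bounds all come
from their main theorem, \cite[Theorem~13]{GK}, which says that $k+l>(d+2)/2$
in any identity of the form~\eqref{identity} below. We prove it in a somewhat
stronger form.

\begin{theorem} \label{main}
Suppose that
\begin{equation} \label{identity}
\sum_{i=1}^k \alpha_i (x+x_i)^d = \sum_{i=1}^l \beta_i (x+y_i)^{e_i}
\end{equation}
holds in $\rr[X]$, with distinct $x_i$, at least one nonzero $\alpha_i$, and
all $e_i<d$. Then $k \geq 2$ and
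$$k+2l \geq d+2.$$
Adding these two inequalities gives $k+l \geq (d+4)/2$.
\end{theorem}

In this form the theorem also implies the other central result of that paper,
a criterion for linear independence \cite[Theorem~1]{GK}.

\begin{theorem} \label{independence}
In a finite family of distinct real polynomials $(x+a_i)^{e_i}$, let $n_j$
count the members with $e_i<j$ (so $n_0=0$). If $n_j+n_{j-1} \leq j$ for every
$j \geq 1$, then the family is linearly independent.
\end{theorem}

\subsection*{Motivation and connection to previous work}

Model~\eqref{model} serves as a simple testing ground for lower bound methods
in arithmetic circuit complexity. Bounds of order $\sqrt{d}$ were obtained
in~\cite{KKPS}, and the linear bounds of~\cite{GK} were applied
in~\cite{GKP1,GKP2} to uniqueness of representations and to further
independence criteria. These later papers quote the theorems of~\cite{GK},
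and we know of no other proof of them in the literature.

The original proof first turns linear independence into a Birkhoff
interpolation problem by duality. It then completes the interpolation matrix
so that the theorem of Atkinson and Sharma~\cite{AS}, which is quoted without
proof, can be applied. For identity~\eqref{identity} it must also cut the
matrix in two at a column found by an averaging lemma, and recombine the
halves by a rank argument. None of these steps is needed here, and our proof
of Theorem~\ref{main} quotes no outside result.

\subsection*{Sign changes}

We measure a polynomial by the number of sign changes in its coefficients.
Adding a monomial creates at most two of them, and substituting $x+h$ for $x$
creates none if $h \geq 0$. A short sum with nonnegative shifts therefore has
few sign changes. But if $R$ has degree $d$ and no zero coefficient, then
$R(x)$ and $R(-x)$ have $d$ sign changes between them. Cutting
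identity~\eqref{identity} at a suitable shift produces such an $R$, together
with a short sum for each of $R(x)$ and $R(-x)$.

The ingredients are not new. The fact about $x+h$ is part of the classical
rule of Budan and Fourier (see~\cite{Ben} for its history). The induction in
Proposition~\ref{onesided} follows the pattern of Avenda\~no's
bound~\cite{Ave} on the real roots of a sparse bivariate polynomial on a
line. He alternates adding monomials with multiplying by $x+1$, whereas we
alternate it with translating. The smaller cost of an extreme monomial is used
in that setting by Bihan and El Hilany~\cite{BE}.

The closest earlier idea is in spline theory. Replacing the powers
in~\eqref{identity} by truncated powers gives a compactly supported spline,
and following the sign changes of a spline's derivatives across its knots is
the method behind the Budan--Fourier theorems for splines~\cite{Mel,BS,GL}.
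Zero counts for such splines are also a standard tool in Birkhoff
interpolation~\cite{LJR}. Our argument can be read as a purely algebraic
instance of that method. What we contribute is this direct route to the
results of~\cite{GK}.

\subsection*{The Waring problem}

When all exponents in~\eqref{model} are equal, one has the real Waring problem
for binary forms. Sign changes already give lower bounds there, through an
1864 theorem of Sylvester (see Reznick~\cite[Section~3]{Rez}). That theorem
counts sign changes among the $\beta_i$. We count them in the monomial basis,
where unequal exponents cause no difficulty.

\subsection*{Organization of the paper}

Section~\ref{signs} bounds the sign changes of a sum with nonnegative shifts,
and Section~\ref{relations} deduces Theorems~\ref{main}
and~\ref{independence}. Section~\ref{lb} derives the lower bounds and shows
that Theorem~\ref{main} is sharp. Section~\ref{fields} comments on other
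fields, and the appendix runs the proof on a small identity.

\section{From sums of powers to sign changes} \label{signs}

Fix $d \geq 0$ and let $\rd[X]$ be the space of real polynomials of degree at
most $d$. For $f=\sum_{j=0}^d c_jx^j$, let $V(f)$ be the number of sign
changes in the sequence $(c_0,\ldots,c_d)$, zeros being ignored. In particular
$V(0)=0$. We give a term $c(x+a)^e$ the \emph{weight}
$$w(e)=\begin{cases} 1 & \text{if } e=d,\\ 2 & \text{if } e<d. \end{cases}$$

Deleting an entry from a sequence never increases the number of sign changes.
Inserting an entry increases it by at most 2, and by at most 1 if the entry is
placed at the end. Changing a coefficient is a deletion followed by an
insertion, so
\begin{equation} \label{monomial}
V(f+cx^e) \leq V(f)+w(e)
\qquad \text{for } f \in \rd[X],\ c \in \rr,\ 0 \leq e \leq d.
\end{equation}
The next lemma is classical, and we include a proof for completeness.

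\begin{lemma}[Budan] \label{budan}
If $f \in \rd[X]$ and $h \geq 0$, then $V(f(x+h)) \leq V(f)$.
\end{lemma}

\begin{proof}
The coefficients of $f(x+h)$ are those of $f$ in powers of $x-h$, so they are
obtained by repeated division by $x-h$. Horner's rule carries this out on the
sequence $(c_0,\ldots,c_d)$ using only steps of the form
$$c_j \leftarrow c_j+hc_{j+1}.$$
(The steps $j=d-1,\ldots,0$ leave the remainder in position 0 and the quotient
in positions $1,\ldots,d$. One then repeats on the quotient.)

No such step creates a sign change. If the new entry has the sign of the old
one, the count is unchanged. Otherwise the new entry is zero or has the sign
of its neighbor $c_{j+1}$, and the count is the same as if the entry had been
deleted.
\end{proof}

\begin{proposition} \label{onesided}
Let $f(x)=\sum_{i=1}^s \gamma_i(x+a_i)^{e_i}$, where $s \geq 1$, all
$a_i \geq 0$ and all $e_i \leq d$. Then
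$$V(f) \leq w(e_1)+\cdots+w(e_s)-1.$$
\end{proposition}

\begin{proof}
We use induction on $s$. If $s=1$, then $V(f)=0$. If $s>1$, number the terms
so that $a_s$ is the smallest shift, and put
$$g(x)=\sum_{i=1}^{s-1} \gamma_i(x+a_i-a_s)^{e_i}.$$
Then $f$ is obtained from $g+\gamma_sx^{e_s}$ by substituting $x+a_s$ for $x$.
By Lemma~\ref{budan} and~\eqref{monomial},
$$V(f) \leq V(g+\gamma_sx^{e_s}) \leq V(g)+w(e_s).$$
The shifts of $g$ are nonnegative, so the induction hypothesis applies to $g$
and gives the result.
\end{proof}

\section{Linear relations} \label{relations}

\subsection*{Proof of Theorem~\ref{main}}

Discarding terms only lowers $k$, so we may assume that every $\alpha_i$ is
nonzero and that $x_1<\cdots<x_k$. The coefficient of $x^d$
in~\eqref{identity} gives $\sum_i \alpha_i=0$, hence $k \geq 2$. Move all
terms to the left and rename them, to get
$$\sum_{i=1}^{k+l} \gamma_i(x+a_i)^{e_i}=0.$$
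The total weight of these terms is $k+2l$.

Let $P$ be the sum of the terms with $a_i \leq x_1$, and let $b$ be the
smallest shift greater than $x_1$, which exists because $k \geq 2$. Exactly
one term of $P$ has exponent $d$, so $P$ has degree $d$. The polynomials
$P,P',\ldots,P^{(d)}$ are therefore nonzero, and we can pick $t \in (x_1,b)$
such that none of them vanishes at $-t$. Then all $d+1$ coefficients of
$R(x)=P(x-t)$ are nonzero. Each of the $d$ pairs of adjacent coefficients
gives a sign change in exactly one of $R(x)$ and $R(-x)$, so
$$V(R(x))+V(R(-x))=d.$$
On the other hand, $P$ is the sum of the terms with $a_i<t$, and it is also
minus the sum of the terms with $a_i>t$. Hence
\begin{align*}
R(-x) &= \sum_{a_i<t} (-1)^{e_i}\gamma_i\bigl(x+(t-a_i)\bigr)^{e_i},\\
R(x)  &= \sum_{a_i>t} (-\gamma_i)\bigl(x+(a_i-t)\bigr)^{e_i}.
\end{align*}
Both sums are nonempty and have positive shifts, and their weights add up to
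$k+2l$. Applying Proposition~\ref{onesided} to each of them gives
$d \leq k+2l-2$. \qed

\subsection*{Proof of Theorem~\ref{independence}}

Suppose that there is a nontrivial linear relation, and let $d$ be the largest
exponent that occurs in it with a nonzero coefficient. The relation has the
form~\eqref{identity} with $k \leq n_{d+1}-n_d$ and $l \leq n_d$. The $x_i$
are distinct because the polynomials are. Theorem~\ref{main} gives
$n_{d+1}+n_d \geq k+2l \geq d+2$, which contradicts the hypothesis for
$j=d+1$. \qed

\section{Lower bounds} \label{lb}

We now recover the lower bounds of~\cite{GK}. The first statement below
contains Theorems~14 and~16 of that paper, both of which assume
$k \leq (d+2)/4$.

\begin{theorem}[First lower bound] \label{lb1}
Let $H_1(x)=\sum_{i=1}^k \alpha_i(x+x_i)^d$, with distinct real $x_i$ and
nonzero real $\alpha_i$. A representation~\eqref{model} of $H_1$ has
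$l \geq k$ terms in each of the following cases:
\begin{itemize}
\item[(i)] $k \leq (d+5)/4$, with no restriction on the exponents;
\item[(ii)] $k \leq (d+3)/3$, and all $e_i \leq d$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $l \leq k-1$. Subtract the representation from $H_1$, collect the
terms that have the same shift and the same exponent, and discard those with
coefficient zero. Since $l<k$, some term of $H_1$ survives, so the largest
remaining exponent $n$ is at least $d$. We apply Theorem~\ref{main} with $n$
in place of $d$.

At most $2k-1$ terms remain, so $2k-1 \geq (d+4)/2$. This means
$k \geq (d+6)/4$, which is impossible in case~(i). In case~(ii) we have $n=d$,
and the remaining terms have total weight at most $k+2l \leq 3k-2$. Thus
$3k-2 \geq d+2$, which is again impossible.
\end{proof}

\begin{theorem}[Second lower bound] \label{lb2}
A representation~\eqref{model} of $H_2(x)=(x+1)^{d+1}-x^{d+1}$ with all
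$e_i \leq d$ has $l \geq \lceil (d+1)/2 \rceil$ terms.
\end{theorem}

\begin{proof}
Theorem~\ref{main}, with $k=2$ and with $d+1$ in place of $d$, gives
$2+2l \geq d+3$.
\end{proof}

The bound in \cite[Theorem~15]{GK} is $l>(d-1)/2$, which is one less when $d$
is even. By \cite[Proposition~18]{GK} and its proof, $\lceil (d+1)/2 \rceil$
terms with exponents at most $d$ suffice for any polynomial of degree $d$. So
with such exponents, $H_2$ attains the maximum exactly, for every $d$.

\begin{remark} \label{opt}
Theorem~\ref{main} gives the least possible $l$ for each $k$ with
$2 \leq k \leq d+2$. Indeed, the operator
$\delta f(x)=f(x+\frac12)-f(x-\frac12)$ lowers the degree and exchanges even
and odd polynomials. Hence
$$\delta^{k-1}x^d=\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}
\Bigl(x+\frac{k-1}{2}-j\Bigr)^d$$
involves only the monomials $x^{d-k+1},x^{d-k-1},\ldots$, and there are
$\lceil (d+2-k)/2 \rceil$ of these. This number is less than $k$ as soon as
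$k>(d+3)/3$, so the threshold in Theorem~\ref{lb1}(ii) is also sharp.
\end{remark}

\section{Changing fields} \label{fields}

The proofs use only the ordering of $\rr$, so they hold verbatim over any
ordered field. Theorem~\ref{main} is false over $\mathbb{C}$. As observed in
\cite[Proposition~19]{GK}, if $\xi$ is a primitive $k$-th root of unity with
$k \geq 2$, then $\sum_{j=1}^k \xi^j(x+\xi^j)^d$ has degree less than $d$ and
only $\lfloor (d+1)/k \rfloor$ monomials. Taking $k$ near $\sqrt{d}$ gives an
identity with $k+2l=O(\sqrt{d})$. Our method does not address the question,
raised in~\cite{GK}, of a linear lower bound for an explicit complex
polynomial.

\appendix

\section*{Appendix: a worked example}

Consider the identity
$$(x+1)^4-(x-1)^4-8x^3-8x=0,$$
in which $d=4$ and $k=l=2$. In the proof of Theorem~\ref{main} we have
$x_1=-1$, $b=0$ and $P=-(x-1)^4$. The choice $t=-\frac12$ gives
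$R(x)=-(x-\frac12)^4$.

The polynomial $R(-x)=-(x+\frac12)^4$ is a single term of weight 1 and has no
sign change. All four sign changes must therefore come from the other three
terms, whose total weight is 5. Proposition~\ref{onesided} builds $R(x)$ from
them as follows.
$$
\begin{array}{lcc}
\text{step} & (c_0,c_1,c_2,c_3,c_4) & V\\ \hline
\text{start from } -x^4 & (0,0,0,0,-1) & 0\\
\text{substitute } x+1 & (-1,-4,-6,-4,-1) & 0\\
\text{add } 8x & (-1,4,-6,-4,-1) & 2\\
\text{add } 8x^3 & (-1,4,-6,4,-1) & 4\\
\text{substitute } x+\frac12 & (-\frac1{16},\frac12,-\frac32,2,-1) & 4
\end{array}
$$
Each added monomial creates the two sign changes that its weight allows, and
the bound $k+2l \geq d+2$ holds with equality.

\end{document}
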